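\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Pressure and shear travel times]{Pressure travel times determine shear travel times in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the travel times of quasi-pressure waves through a smooth planar elastic medium determine those of quasi-shear waves, for all media near a homogeneous one with weak non-elliptic anisotropy. Pressure travel times alone then determine both Lam\'e parameters once the anisotropic part is known.
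\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^2$ be a compact domain whose boundary is smooth and positively curved. An elastic medium is described by its density-normalized stiffness tensor $c=(c^{ijkl})$. This tensor satisfies $c^{ijkl}=c^{jikl}=c^{klij}$, is positive definite on symmetric matrices, and has six independent components. The Christoffel matrix $\Gamma_c(\xi)^{ik}=c^{ijkl}\xi_j\xi_l$ has the eigenvalues
\[
\Lambda_P=T+\sqrt Q,\quad \Lambda_S=T-\sqrt Q,\qquad T=\tfrac12\operatorname{tr}\Gamma_c,\quad Q=T^2-\det\Gamma_c .
\]
They are the Hamiltonians of the quasi-pressure (qP) and quasi-shear (qS) waves. For an isotropic tensor with Lam\'e parameters $\lambda,\mu$ they equal $(\lambda+2\mu)\abs\xi^2$ and $\mu\abs\xi^2$. We call $c$ \emph{elliptic} if the quartic form $Q$ is the square of a quadratic form. Isotropic tensors are elliptic, and the non-elliptic tensors form an open dense set.

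Given a constant tensor $c_0$, let $\cU(c_0,\eps)$ be the set of $C^\infty$ stiffness tensor fields $c$ on $\R^2$ such that
\[
c=c_0\ \text{ outside } M,\qquad \norm{c-c_0}_{C^3}<\eps .
\]
For the media considered here, $\sqrt{\Lambda_P}$ and $\sqrt{\Lambda_S}$ are dual to Finsler metrics on $M$. Their boundary distance functions $d^P_c$ and $d^S_c$, defined on $\partial M\times\partial M$, are the \emph{travel times} of the two waves. Our main result is that each of these functions determines the other.

\begin{Theorem}\label{thm:main}
Every isotropic tensor has a neighbourhood $\mathcal N$ with the following property. For each non-elliptic $c_0\in\mathcal N$ and each $M$ there is $\eps>0$ such that, for all $c_1,c_2\in\cU(c_0,\eps)$,
\[
d^P_{c_1}=d^P_{c_2}\quad\Longleftrightarrow\quad d^S_{c_1}=d^S_{c_2}.
\]
\end{Theorem}

All six components of both media may vary, and neither medium is assumed analytic or generic. The hypothesis on $c_0$ cannot be dropped. Consider the elliptic tensors with $c^{1112}=c^{1222}=0$ and
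\[
(c^{1122}+c^{1212})^2=(c^{1111}-c^{1212})(c^{2222}-c^{1212}),
\]
a family which includes the isotropic ones. Here $\Lambda_P=c^{1111}\xi_1^2+c^{2222}\xi_2^2$ and $\Lambda_S=c^{1212}\abs\xi^2$, so the shear speed can be changed at will without affecting $d^P$. Any non-elliptic anisotropy of the background, however weak, removes this freedom.

\begin{Theorem}\label{thm:lame}
In Theorem \ref{thm:main} one can choose $\mathcal N$ and $\eps$ so that the following also holds. If $c_1-c_2$ is isotropic at every point and $d^P_{c_1}=d^P_{c_2}$, then $c_1=c_2$.
\end{Theorem}

For Riemannian surfaces the travel time problem is well understood. Pestov and Uhlmann \cite{PU} proved that simple surfaces are boundary rigid. Paternain, Salo and Uhlmann \cite{PSU} found the kernel of the ray transform on tensors of every order on such surfaces. Both results now extend to nontrapping surfaces with strictly convex boundary \cite{St}; see also \cite{TT}.

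One motivation for tensors of higher order in \cite{PSU} is elasticity. At an isotropic medium, the linearization of $d^P$ is the ray transform of a tensor of rank four \cite[Chapter 7]{Sh}. It has a large kernel, and it does not see the shear modulus. The elastic ray transform is studied further in \cite{IKS}, and the resulting ambiguities are familiar in seismology \cite{Me}. At an anisotropic background each covector is still conormal to just one unoriented qP ray. The singularities of the linearized data therefore carry only one combination of the six unknowns.

Less is known about the nonlinear problem. The qP geometry is Finslerian \cite{HILS}, and Finsler metrics in general are not boundary rigid. Some parameters of three-dimensional transversely isotropic media are recovered in \cite{HUV,Zo} under convexity assumptions. Ilmavirta, Saksala and Schl\"uter \cite{ISS} treat elliptic planar media using the data of both waves.

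The closest earlier result is due to de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{HILV}. They show that the slowness curve of a generic tensor is irreducible, so that a piece of one branch determines the other branch. This concerns a single fibre, and they apply it to homogeneous and two-layer media. Theorem \ref{thm:main} is a counterpart for smoothly varying media, where the data give no direct access to any interior fibre.

Our proof continues the boundary data from one branch to the other through complex slowness vectors. We do this on a complex surface whose holomorphic functions are the fibrewise holomorphic first integrals of the ray flow. For Riemannian metrics such integrals are the main tool of \cite{PU,PSU,St}, and the surface is the transport twistor space of Bohr and Paternain \cite{BP}, which has its origin in work of LeBrun and Mason \cite{LM}. There the fibres are discs. Here they are pieces of the complex slowness curve with two real boundary circles, one for each wave.

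We apply Stokes' theorem to a product of two holomorphic functions, one for each medium, much as in the Calder\'on problem. Equality of the qP data kills the contribution of one circle. H\"ormander's $L^2$ method provides functions for which only the other circle remains.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:twistor} constructs the surface and some plurisubharmonic weights on it. Section \ref{sec:integrals} studies holomorphic functions near the two real circles. In Section \ref{sec:proof} we prove the following more general statement, in which the anisotropy need not be weak. The word \emph{linked} is explained in Definition \ref{def:linked}.

\begin{Theorem}\label{thm:general}
Let $c_0$ be a constant stiffness tensor with $Q(\xi)>0$ for all real $\xi\ne0$. Suppose that the ovals $\{\Lambda_P=1\}$ and $\{\Lambda_S=1\}$ are positively curved and linked. Then for each $M$ there is $\eps>0$ such that $c_1,c_2\in\cU(c_0,\eps)$ have the same qP travel times if and only if they have the same qS travel times.
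\end{Theorem}

Theorems \ref{thm:main} and \ref{thm:lame} are deduced in Section \ref{sec:weak}.

These results have clear limits. They are two-dimensional, they require the media to be near a homogeneous one, and they give no stability estimate. They do not touch the main open problem of the subject, Michel's conjecture \cite{Mi} for smooth simple metrics in dimension at least three. We also leave open the following.

\begin{Question}
In the setting of Theorem \ref{thm:main}, does $d^P_c$ determine all six components of $c$?
\end{Question}

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:weak}, $c_0$ is as in Theorem \ref{thm:general} and $c\in\cU(c_0,\eps)$. The number $\eps$ will be decreased finitely many times, in a way depending only on $c_0$ and $M$. Fix a disc $B=\{\abs x<R\}$ containing $M$, and a function $\eta\in C_c^\infty(B)$ equal to $1$ near $M$. We write $a^\perp=(-a_2,a_1)$, and the dot product is complex bilinear.

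Let
\[
\cS=\{\xi\in\C^2\,;\ 1\text{ is an algebraically simple eigenvalue of }\Gamma_{c_0}(\xi)\}.
\]
Near a point of $\cS$ this eigenvalue continues to a holomorphic function $\Lambda_0(\xi)$, homogeneous of degree two. Its gradient $v_0=\nabla\Lambda_0$ satisfies $\xi\cdot v_0=2$. Hence $\cS$ is a smooth complex curve with the nowhere vanishing holomorphic vector field $\partial_\theta=v_0^\perp\cdot\partial_\xi$.

We use the letter $\theta$ for points of $\cS$ and for the local coordinates determined by $\partial_\theta$. The covector corresponding to $\theta$ is $\xi_0(\theta)$. With a prime denoting $\partial_\theta$, we have $\xi_0'=v_0^\perp$.

The real points of $\cS$ form the two ovals $\cS_P$ and $\cS_S$. Near either of them $\theta=\sigma+iy$, where $\sigma$ is periodic and the oval is $\{y=0\}$. The function
\[
J_0=\Im(v_{0,1}\bar v_{0,2})
\]
vanishes exactly where $v_0$ is a complex multiple of a real vector. It vanishes on the ovals, and there $\partial_yJ_0\neq0$ because the ovals are positively curved.

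\begin{Definition}\label{def:linked}
The ovals are \emph{linked} if they can be joined by a path in $\cS$ such that $J_0\ne0$ at all of its interior points.
\end{Definition}

Take such a path, thicken it, and add a one-sided collar of each oval. After smoothing we obtain a connected open set $D\subset\{J_0\neq0\}$ whose closure is a compact surface with smooth boundary
\[
\partial D=\cS_P\cup\cS_S\cup\Sigma ,
\]
where $\Sigma$ is a nonempty finite union of closed curves on which $J_0\ne0$. Fix a smooth function $\delta$ on $\overline D$ which equals $\abs y$ near the ovals and is positive off them. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

For $\theta$ near $\overline D$, let $\Lambda(x,\theta)$ be the eigenvalue of $\Gamma_{c(x)}(\xi_0(\theta))$ close to $1$, and put
\[
\xi(x,\theta)=\Lambda(x,\theta)^{-1/2}\,\xi_0(\theta).
\]
This function is smooth, and holomorphic in $\theta$. As $\theta$ runs over $\cS_P$ or $\cS_S$, it parametrizes the corresponding oval of $c(x)$. Define $v$ by $\xi'=v^\perp$, and set $F=\partial_2\xi_1-\partial_1\xi_2$ and
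\[
\Omega=d\xi_k\wedge dx^k=d\theta\wedge(\xi'\cdot dx)-F\,dx^1\wedge dx^2,\qquad X=v\cdot\nabla_x+F\,\partial_\theta .
\]
Then $d\Omega=0$ and $i_X\Omega=0$. On the ovals $v$ and $F$ are real. There $\Omega$ is the restriction of the symplectic form to the unit cosphere bundle, so the integral curves of $X$ are the rays. Outside $M$ we have $v=v_0$, $F=0$ and
\[
\Omega=d\theta\wedge dw,\qquad w=x\cdot\xi_0'(\theta).
\]

Fix one of the ovals. The pair $(\sigma,w)$ labels an oriented straight line with direction $v_0(\sigma)$, and we let $\cG$ be the cylinder of these lines. For small $\eps$ every ray is straight before it meets $M$ and after it leaves $M$. The \emph{scattering map} $\alpha_c^P$, or $\alpha_c^S$, sends the incoming line to the outgoing one. It is a diffeomorphism of $\cG$ which fixes the lines missing $M$. It preserves $d\sigma\wedge dw$, since the ray flow preserves $\Omega$.

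The next fact is standard and goes back to Michel \cite{Mi}.

\begin{Lemma}\label{lem:scattering}
For small $\eps$, $d^P_{c_1}=d^P_{c_2}$ if and only if $\alpha^P_{c_1}=\alpha^P_{c_2}$. The same holds for qS.
\end{Lemma}

\begin{proof}
The metrics are $C^3$ close to a translation invariant one, so they are simple on $M$. Distinct points $p,q\in\partial M$ are joined by a unique ray in $M$, which minimizes length, and $d$ is smooth near $(p,q)$. The tangential components of the initial and final covectors are $-\partial_pd$ and $\partial_qd$. An inward or outward covector on the oval of $c_0$ is determined by its tangential component. Thus $d$ determines $\alpha$. Conversely, $\alpha$ determines the differential of $d$ off the diagonal, and $d$ vanishes on the diagonal.
\end{proof}

We will use H\"ormander's $L^2$ theorem in the following form. It is the existence theorem for forms of type $(2,1)$ in \cite[Chapter VIII, \S6]{De}, applied to $f\wedge\Omega$.

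\begin{Proposition}\label{prop:hormander}
Let $Z$ be a Stein surface with a nowhere vanishing holomorphic $2$-form $\Omega$, and let $\varphi$ be smooth and strictly plurisubharmonic on $Z$. Let $f$ be a smooth $\dbar$-closed $(0,1)$-form, and let $\abs f_\varphi$ be its norm in the metric $i\partial\dbar\varphi$. If the right hand side below is finite, there is a smooth function $r$ with $\dbar r=f$ and
\[
\int_Z\abs r^2e^{-\varphi}\,\abs{\Omega\wedge\bar\Omega}\le C\int_Z\abs f_\varphi^2\,e^{-\varphi}\,\abs{\Omega\wedge\bar\Omega},
\]
where $C$ is an absolute constant.
\end{Proposition}

\section{Twistor space}\label{sec:twistor}

The function $J=\Im(v_1\bar v_2)$ vanishes on the ovals and is $C^1$ close to $J_0$. Therefore $\abs J\asymp\delta$ on $\R^2\times\overline D$. In particular $v$ and $\bar v$ are independent over $D$. Since $[X,\partial_{\bar\theta}]=0$, the distribution
\[
T^{0,1}=\operatorname{span}(X,\partial_{\bar\theta})
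\]
defines a complex structure on $\R^2\times D$. A function $H$ is holomorphic precisely when it is holomorphic in $\theta$ and $XH=0$. Outside $M$ this structure does not depend on $c$.

The form $\Omega$ is closed and annihilates $T^{0,1}$, so it is a holomorphic $2$-form. The density of $\abs{\Omega\wedge\bar\Omega}$ is a constant multiple of $\abs J$. Unless stated otherwise, $L^2$ norms refer to Lebesgue measure in $(x,\theta)$.

The complex structure degenerates at the ovals, and we need a frame adapted to this. Put
\[
E=\delta\,\partial_\theta,\qquad L=X+\bar F\,\partial_{\bar\theta}.
\]
Then $E,\bar L$ is a frame of $T^{1,0}$. Let $g$ be the Hermitian metric in which it is orthonormal.

\begin{Lemma}\label{lem:frame}
The brackets of $E,\bar E,L,\bar L$ are linear combinations of these four fields with coefficients smooth on $\overline B\times\overline D$. As $\eps\to0$, the coefficients converge uniformly to those of $c_0$. Moreover $\delta^{-1}L\delta$ is smooth on $\overline B\times\overline D$ and tends to $0$ in $C^1$.
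\end{Lemma}

\begin{proof}
Write $L=Y+i\delta\,n\cdot\nabla_x$, where
\[
Y=\Re v\cdot\nabla_x+F\partial_\theta+\bar F\partial_{\bar\theta},\qquad n=\delta^{-1}\Im v .
\]
The field $n$ is smooth up to the ovals, and $\abs{\det(\Re v,n)}=\abs J/\delta\asymp1$. Hence, over $C^\infty(\overline B\times\overline D)$, the four fields generate the same module as $Y$ together with all smooth vector fields multiplied by $\delta$.

Near the ovals $L\delta=Y\delta=\pm\Im F$, which is divisible by $\delta$. It follows that the module is closed under brackets. All the coefficients depend continuously on $c\in C^3$, and $F=0$ when $c=c_0$.
\end{proof}

For a real function $\varphi$ and $U=pE+q\bar L$ with $p,q$ constant, the Levi form is
\[
\cL\varphi(U)=\partial\dbar\varphi(U,\bar U)=U\bar U\varphi-[U,\bar U]^{0,1}\varphi .
\]

\begin{Lemma}\label{lem:levi}
Let $h$ and $m>0$ be smooth functions on $\overline D\setminus(\cS_P\cup\cS_S)$, with $\partial_\theta\partial_{\bar\theta}h>0$. Suppose that near each oval one of the following holds, for some $A>0$:
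\begin{enumerate}
\item[(a)] $m=1$, and $h+A\log\delta$ is smooth up to the oval;
\item[(b)] $m=\delta^2$ and $h=A\delta^2$.
\end{enumerate}
If $a>0$ is small, and then $\eps$ is small, there is $C>0$ such that
\[
\cL(h+a\,m\abs x^2)\ge C^{-1}m\,g\quad\text{on }B\times D .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:frame}, the first and second derivatives of $h$ and $m\abs x^2$ along the frame are $O(m)$. After division by $m$ they converge uniformly as $\eps\to0$. So it suffices to treat $c=c_0$.

In that case $L=v_0\cdot\nabla_x$, $[L,\bar L]=0$, and the projection to $D$ is holomorphic. Hence
\begin{align*}
\cL h(U)&=\abs p^2\delta^2\,\partial_\theta\partial_{\bar\theta}h\ \ge\ C_1^{-1}m\abs p^2,\\
\cL(m\abs x^2)(U)&\ge 2m\abs{v_0}^2\abs q^2-C_2\,m\,(\abs p^2+\abs p\abs q).
\end{align*}
The claim follows for small $a$.
\end{proof}

Fix $\delta_1>0$ so small that $\{\delta\le\delta_1\}$ consists of two disjoint closed collars of the ovals, on which $\delta=\abs y$. We call them the $P$-collar and the $S$-collar. The next result is where the connectedness of $D$ is used.

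\begin{Proposition}\label{prop:weights}
There are neighbourhoods $N'\Subset N$ of $\Sigma$ in $\overline D$, disjoint from the collars, an open set $Z$ with
\[
B\times(D\setminus N')\subset Z\subset B\times D,
\]
and smooth functions $\rho_0,\rho$ on $B\times D$, such that the following holds for all $c\in\cU(c_0,\eps)$.
\begin{enumerate}
\item[(i)] $\rho_0+\log\delta$ is bounded and $\cL\rho_0\ge C^{-1}g$.
\item[(ii)] $\rho$ is plurisubharmonic and $\rho\le C(1+\abs{\log\delta})$. Over the $S$-collar $\rho\asymp\delta^2$, and over $N$ we have $\rho<0$.
\item[(iii)] $Z$ is Stein.
\end{enumerate}
\end{Proposition}

\begin{proof}
For large $A$ the function $h_0=-\log\delta+A\abs{\xi_0}^2$ is strictly subharmonic. Lemma \ref{lem:levi} gives (i) with $\rho_0=h_0+a\abs x^2$.

For (ii), let $\omega_P$ and $\omega_\Sigma$ be the harmonic measures of $\cS_P$ and $\Sigma$ in $D$. Since $D$ is connected, Hopf's lemma gives $\omega_P\asymp\delta$ on the $S$-collar. There we also have $\omega_\Sigma=O(\delta)$. Thus for large $A'$ the harmonic function $A'\omega_P-\omega_\Sigma$ is at least some $2b>0$ on the circle $\{\delta=\delta_1\}$ of the $S$-collar. It equals $0$ on $\cS_S$ and $-1$ on $\Sigma$.

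Let $\chi_P$ be supported in the $P$-collar and equal to $1$ near $\cS_P$. For large $A''$ the function $h_P=-\chi_P\log\delta+A''\abs{\xi_0}^2$ is strictly subharmonic. Choose $b'>0$ with $b'\abs{h_P}<b/2$ outside the $P$-collar, and put
\[
h_1=A'\omega_P-\omega_\Sigma+b'h_P-b .
\]
Then $h_1<-b/2$ on $\cS_S\cup\Sigma$, and $h_1>b/2$ on the circle just mentioned.

On the $S$-collar replace $h_1$ by a regularized maximum of $h_1$ and $b\delta^2/(4\delta_1^2)$. The resulting function $h$ is smooth and strictly subharmonic. It satisfies (a) at $\cS_P$ and (b) at $\cS_S$, it is comparable to $\delta^2$ on the $S$-collar, and it is negative near $\Sigma$. Choose $m$ accordingly. Then $\rho=h+am\abs x^2$ satisfies (ii) for small $a$ and any small enough $N$.

For (iii), let $k$ be a defining function of $\Sigma$ which is negative in $D$. Near $\Sigma$ take $N=\{k>-2b_1\}$ and $N'=\{k>-b_1\}$, with $b_1$ small. For large $A$ the function $e^{Ak}$ is strictly subharmonic on $\overline N$. The computation in Lemma \ref{lem:levi} shows that $\rho_1=e^{Ak}+a\abs x^2$ is strictly plurisubharmonic over $N$ when $a$ and $\eps$ are small. We may also assume that $\rho_1<1-b_2$ over $N\setminus N'$, for some $b_2>0$. Let
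\[
Z=(B\times D)\setminus\{(x,\theta)\,;\ \theta\in N,\ \rho_1\ge1\}.
\]
Let $\phi$ be smooth, convex and nondecreasing on $(-\infty,1)$, equal to zero on $(-\infty,1-b_2]$, and tending to $\infty$ at $1$. Extended by zero, $\phi(\rho_1)$ is plurisubharmonic on $Z$.

It remains to deal with $\partial B$. The function $\psi=-\log(R^2-\abs x^2)$ satisfies $\operatorname{Hess}\psi\ge d\psi\otimes d\psi$. Near $\partial B$ the medium is homogeneous, and so $\bar LL\psi\ge\abs{L\psi}^2$. Since $E\psi=0$, Lemma \ref{lem:frame} gives there
\[
\cL\psi(U)\ge\abs{L\psi}^2\abs q^2-C\abs{L\psi}\abs p\abs q\ge-C^2\abs p^2 .
\]
Away from $\partial B$ the form $\cL\psi$ is bounded with respect to $g$. Hence, for large $A$, $\psi+A\rho_0+\phi(\rho_1)$ is a strictly plurisubharmonic exhaustion of $Z$.
\end{proof}

\section{Holomorphic first integrals}\label{sec:integrals}

We first recall almost analytic extension. Let $f(x,\sigma)$ be smooth on the product of $\overline B$ with an oval. Define
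\begin{equation}\label{eq:borel}
\tilde f(x,\sigma+iy)=\sum_{j\ge0}\frac{(iy)^j}{j!}\,\partial_\sigma^jf(x,\sigma)\,\beta(y/\epsilon_j),
\end{equation}
where $\beta\in C_c^\infty(\R)$ equals $1$ near $0$ and $\epsilon_j\to0$ sufficiently fast. Then $\tilde f$ is smooth, and $\partial_{\bar\theta}\tilde f$ vanishes to infinite order at $y=0$. One sequence $\epsilon_j$ can be used for finitely many functions.

Suppose that $f$ is a first integral, that is, $Xf=0$. Then $X\tilde f$ vanishes at $y=0$, and $\partial_{\bar\theta}X\tilde f=X\partial_{\bar\theta}\tilde f$ vanishes there to infinite order. Therefore
\begin{equation}\label{eq:flat}
\partial_{\bar\theta}\tilde f=O(\delta^\infty),\qquad X\tilde f=O(\delta^\infty).
\end{equation}

We call a holomorphic function $H$ on $Z$ \emph{temperate} if $\delta^KH\in L^2(Z)$ for some $K$. The first proposition says that, near the qS oval, any first integral is approximated by temperate functions which are small near $\Sigma$. The price is rapid growth near the qP oval.

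\begin{Proposition}\label{prop:approx}
Let $f$ be a smooth first integral on $\overline B\times\cS_S$. For small $\tau>0$ there are temperate holomorphic functions $H_\tau$ on $Z$ such that
\[
\norm{H_\tau}_{L^2(Z\cap(B\times N))}+\norm{H_\tau-\tilde f}_{L^2(B\times A_\tau)}=O(\tau^\infty),
\]
where $A_\tau$ is the part of the $S$-collar on which $\tau\le\delta\le2\tau$.
\end{Proposition}

\begin{proof}
Let $\chi(\theta)$ be supported in the $S$-collar and equal to $1$ near $\cS_S$. By \eqref{eq:flat}, $\abs{\dbar(\chi\tilde f)}_g\le C_K\delta^K$ for every $K$. Apply Proposition \ref{prop:hormander} with
\[
\varphi=\tau^{-2}\rho+\rho_0 .
\]
We have $\cL\varphi\ge C^{-1}g$, and the density of $e^{-\rho_0}\abs{\Omega\wedge\bar\Omega}$ is comparable to $\delta^2$. Since $\rho\asymp\delta^2$ on the support of $\chi$, we obtain $r$ with $\dbar r=\dbar(\chi\tilde f)$ and
\[
\int_Z\abs r^2\delta^2e^{-\rho/\tau^2}\le C_K\int_0^{\delta_1}\delta^{2K}e^{-\delta^2/(C\tau^2)}\,d\delta=O(\tau^{2K})
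\]
for every $K$.

Put $H_\tau=\chi\tilde f-r$. It is temperate because $\rho\le C(1+\abs{\log\delta})$. Over $N$ we have $\chi=0$, $\rho<0$ and $\delta\asymp1$. Over $A_\tau$ we have $\chi=1$, $\rho/\tau^2\le C$ and $\delta\ge\tau$. The two estimates follow.
\end{proof}

\begin{Lemma}\label{lem:derivative}
If $H$ is temperate and $B''\Subset B$, then for some $K$ the function $\delta^K\abs{dH}$ is square integrable over $B''\times\{\delta\le\delta_1/2\}$. Here $\abs{dH}$ is the Euclidean norm.
\end{Lemma}

\begin{proof}
Cauchy's estimates on discs of radius $\delta/2$ give the claim for $\partial_\theta H$, even over $B$. For $u\in C_c^\infty(B)$ and fixed $\theta$ we have
\[
\abs{v\cdot\nabla u}^2-\abs{\bar v\cdot\nabla u}^2=-4J\,\Im(\partial_1u\,\overline{\partial_2u}),\qquad \int\Im(\partial_1u\,\overline{\partial_2u})\,dx=0 .
\]
Divide the first identity by $J$ and integrate. Since $J$ has a fixed sign and $\abs J\asymp\delta$, this gives $\norm{\bar v\cdot\nabla u}\le C\norm{v\cdot\nabla u}$. Hence $\norm{\nabla u}\le C\delta^{-1}\norm{v\cdot\nabla u}$. Apply this to $H$ multiplied by a cutoff in $x$, and use $v\cdot\nabla_xH=-F\partial_\theta H$.
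\end{proof}

We now take two media $c_1,c_2\in\cU(c_0,\eps)$, and mark the objects belonging to $c_j$ with the index $j$. The differential $d\eta$ is supported outside $M$, where the two complex structures coincide and $\Omega_1=\Omega_2=:\Omega$. Fix a smooth function $\zeta$ on $\R$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\zeta^P_s=\zeta(\delta/s)$ on the $P$-collar and $\zeta_s^P=1$ elsewhere. Define $\zeta^S_s$ in the same way.

The second proposition shows that equality of the qP data overcomes any polynomial growth at the qP oval.

\begin{Proposition}\label{prop:edge}
Suppose that $\alpha^P_{c_1}=\alpha^P_{c_2}$. For $j=1,2$ let $H_j$ be temperate and holomorphic on $Z$ for the structure of $c_j$. Then
\[
\lim_{s\to0}\int H_1H_2\,\Omega\wedge d\eta\wedge d\zeta^P_s=0 .
\]
\end{Proposition}

\begin{proof}
We first construct a map between the two surfaces which is almost holomorphic near the qP oval.

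For $(x,\sigma)\in\overline B\times\cS_P$, let $(\Theta_j,W_j)\in\cG$ be the incoming line of the $c_j$-ray through $(x,\sigma)$. The functions $\Theta_j,W_j$ are real first integrals, and they are $C^2$ close to $\sigma$ and $x\cdot\xi_0'(\sigma)$. If $x\notin M$, the incoming line is either the straight line through $(x,\sigma)$ or its preimage under $\alpha^P_{c_j}$. Which case occurs does not depend on $j$. Hence
\[
(\Theta_1,W_1)=(\Theta_2,W_2)\quad\text{for }x\notin M .
\]
Extend $\Theta_j-\sigma$ and $W_j$ by \eqref{eq:borel}, with a common sequence $\epsilon_k$, and put
\[
\Phi_j=\big(\theta+(\Theta_j-\sigma)^\sim,\ \widetilde W_j\big)=(\Phi_j^1,\Phi_j^2).
\]
Then $\Phi_1=\Phi_2$ for $x\notin M$, and both components of $\Phi_j$ satisfy \eqref{eq:flat} for $X_j$.

We have $\Im\Phi_j^1=y\,\partial_\sigma\Theta_j+O(y^2)$ and $\Im\Phi^2_j=y\,\partial_\sigma W_j+O(y^2)$. Therefore the map
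\[
\widehat\Phi_j=\Big(\Re\Phi_j^1,\ \Re\Phi_j^2,\ \frac{\Im\Phi^2_j}{\Im\Phi^1_j},\ \Im\Phi_j^1\Big)
\]
is smooth up to $y=0$. On $y=0$ its first three components are
\[
(\Theta_j,\ W_j,\ \partial_\sigma W_j/\partial_\sigma\Theta_j).
\]
This is $C^1$ close to $(\sigma,\,x\cdot\xi_0',\,x\cdot\xi_0'')$, which is a global diffeomorphism because the oval is positively curved. The last component vanishes simply at $y=0$. So for small $\eps$, each $\widehat\Phi_j$ embeds a neighbourhood of $\overline B\times\cS_P$ in $\overline B\times\overline D$. In particular $(d\Phi_j)^{-1}=O(\delta^{-1})$ there.

Fix discs $B'\Subset B''\Subset B$ with $\operatorname{supp}\eta\subset B'$. For small $\eps$ the map
\[
\Psi=\widehat\Phi_2^{-1}\circ\widehat\Phi_1
\]
is defined near $\overline{B'}\times\cS_P$ and takes values over $B''$. It is a diffeomorphism onto its image, smooth up to the oval, and $\delta\circ\Psi\asymp\delta$. It is the identity for $x\notin M$, and $\Phi_2\circ\Psi=\Phi_1$.

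In the Euclidean norm the tensors of the two complex structures are $O(\delta^{-1})$. By \eqref{eq:flat}, $d\Phi_j$ is complex linear for the $j$th structure up to an error $O(\delta^\infty)$. Hence $d\Psi$ is complex linear from the first structure to the second up to $O(\delta^\infty)$, and
\begin{equation}\label{eq:defect}
\abs{\dbar_1(H_2\circ\Psi)}\le C_K\,\delta^K\,\abs{dH_2}\circ\Psi\qquad\text{for every }K .
\end{equation}

For small $s$, the $3$-form $\eta\,H_1\,(H_2\circ\Psi)\,\Omega_1\wedge d\zeta^P_s$ is smooth and compactly supported in $Z$. On the support of $d\eta$ we have $H_2\circ\Psi=H_2$. Also $d(H_1\Omega_1)=0$, and $\Omega_1$ is of type $(2,0)$. Stokes' theorem gives
\[
\int H_1H_2\,\Omega\wedge d\eta\wedge d\zeta_s^P=-\int\eta\,H_1\,\dbar_1(H_2\circ\Psi)\wedge\Omega_1\wedge d\zeta^P_s .
\]
On the support of $d\zeta^P_s$ we have $\delta\asymp s$. There the $L^2$ norms of $H_1$ and $\abs{dH_2}\circ\Psi$ are bounded by a fixed power of $1/s$, by temperateness and Lemma \ref{lem:derivative}. By \eqref{eq:defect} and the Cauchy--Schwarz inequality, the right hand side is $O(s^\infty)$.
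\end{proof}

\section{From one branch to the other}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The hypotheses treat the two ovals symmetrically, so it is enough to prove one implication. By Lemma \ref{lem:scattering} we may assume $\alpha^P_{c_1}=\alpha^P_{c_2}$. We must show that the maps $\alpha_j:=\alpha^S_{c_j}$ coincide.

Let $a_1,a_2\in C_c^\infty(\cG)$, where $\cG$ now refers to the qS oval. Let $f_j$ be the first integral of $c_j$ on $\overline B\times\cS_S$ whose value on a ray is the value of $a_j$ on its incoming line. Let $H_{j,\tau}$ be the holomorphic functions for $c_j$ that Proposition \ref{prop:approx} associates with $f_j$.

Choose $\zeta^\Sigma\in C^\infty(\overline D)$ which vanishes near $\overline{N'}$ and equals $1$ outside $N$. Outside $M$ both functions $H_{j,\tau}$ are holomorphic for the same structure, so $H_{1,\tau}H_{2,\tau}\Omega$ is closed there. The $3$-form
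\[
\zeta^P_s\zeta^S_\tau\zeta^\Sigma\,H_{1,\tau}H_{2,\tau}\,\Omega\wedge d\eta
\]
has compact support in $Z$. For small $s$ and $\tau$, Stokes' theorem therefore gives
\[
\int H_{1,\tau}H_{2,\tau}\,\Omega\wedge d\eta\wedge\big(d\zeta_s^P+d\zeta_\tau^S+d\zeta^\Sigma\big)=0 .
\]

Keep $\tau$ fixed and let $s\to0$. The first term disappears by Proposition \ref{prop:edge}. Now let $\tau\to0$. The third term is $O(\tau^\infty)$ by Proposition \ref{prop:approx}. The same proposition lets us replace $H_{j,\tau}$ by $\tilde f_j$ in the second term, with an error $O(\tau^\infty)$. Since $\tilde f_j$ is continuous up to the oval, we obtain
\begin{equation}\label{eq:identity}
\int_{B\times\cS_S}f_1f_2\,d\sigma\wedge dw\wedge d\eta=0 .
\end{equation}

We evaluate \eqref{eq:identity} one straight line $\ell=(\sigma,w)$ at a time. Suppose first that $\ell$ meets $M$. On the part of $\ell$ before $M$ we have $f_j=a_j(\ell)$, and $d\eta$ has integral $1$. On the part after $M$ we have $f_j=a_j(\alpha_j^{-1}\ell)$, and $d\eta$ has integral $-1$. If $\ell$ misses $M$, then $f_j$ is constant along $\ell$, $d\eta$ has integral $0$, and $\alpha_j\ell=\ell$. Thus \eqref{eq:identity} reads
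\[
\int_\cG a_1a_2\,d\sigma\,dw=\int_\cG(a_1\circ\alpha_1^{-1})(a_2\circ\alpha_2^{-1})\,d\sigma\,dw .
\]
As $\alpha_1$ preserves area, the right hand side equals $\int_\cG a_1\,(a_2\circ\alpha_2^{-1}\circ\alpha_1)\,d\sigma\,dw$. The functions $a_1$ and $a_2$ were arbitrary, so $\alpha_1=\alpha_2$.
\end{proof}

\section{Weak anisotropy}\label{sec:weak}

Let $c_*$ be isotropic, with Lam\'e parameters $\lambda,\mu$. Put $t=(\lambda+3\mu)/2$ and $n=(\lambda+\mu)/2$, so that $0<n<t$. For $c_0$ near $c_*$ the ovals are close to two distinct circles, and so they are disjoint and positively curved. Theorem \ref{thm:main} is thus a consequence of Theorem \ref{thm:general} and the next result.

\begin{Proposition}
If $c_0$ is non-elliptic and sufficiently close to $c_*$, then its ovals are linked.
\end{Proposition}

\begin{proof}
Let $\xi_\pm=\xi_1\pm i\xi_2$ and $z=\xi_-/\xi_+$, so that the real directions form the circle $\abs z=1$. Write $T=\xi_+^2\,\mathsf t(z)$ and $Q=\xi_+^4\,\mathsf q(z)$. For $c_*$ we have $\mathsf t=tz$ and $\mathsf q=n^2z^2$. Below, $o(1)$ refers to the limit $c_0\to c_*$.

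By Rouch\'e's theorem, on $\abs z<2$ we can write
\[
\mathsf q=e(z)^2(z-z_1)(z-z_2),
\]
where $z_1,z_2=o(1)$ and $e=n+o(1)$ is holomorphic. If $z_1=z_2$, then the real quartic $Q$ has a repeated non-real linear factor, and hence is a square. So $z_1\ne z_2$.

Write $z_{1,2}=z_0\mp d\omega$ with $d>0$ and $\abs\omega=1$. We follow the chord of the unit disc which bisects the segment $[z_1,z_2]$ at a right angle:
\[
z=z_0+i\omega r,\qquad r\in\R,\quad \abs z\le1 .
\]
Near this chord, $(z-z_1)(z-z_2)$ has a nowhere vanishing holomorphic square root $\varrho$. On the chord it is given by
\[
\varrho=i\omega\sqrt{r^2+d^2},\qquad \frac{d\varrho}{dz}=\frac r{\sqrt{r^2+d^2}}\in(-1,1).
\]
Then $\Lambda_0=\xi_+^2\,l(z)$, with $l=\mathsf t+e\varrho$, is a simple eigenvalue of $\Gamma_{c_0}$. On the chord, uniformly in $d$,
\begin{equation}\label{eq:l}
\abs{dl/dz}\ge t-n-o(1),\qquad \abs l\le(t+n)\abs z+o(1).
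\end{equation}

With $v=\nabla\Lambda_0$, consider the ratio
\[
\kappa=\frac{v_1-iv_2}{v_1+iv_2}=\frac{\partial\Lambda_0/\partial\xi_+}{\partial\Lambda_0/\partial\xi_-}=\frac{2l}{dl/dz}-z .
\]
We have $\Im(v_1\bar v_2)=0$ exactly when $\abs\kappa=1$. By \eqref{eq:l} there is $r_0>0$, depending only on $c_*$, such that $\abs\kappa<1/2$ on the part of the chord in $\abs z\le r_0$, once $c_0$ is close to $c_*$.

On a fixed neighbourhood of each of the two remaining pieces we have $l=(t\pm n)z+o(1)$, the sign being that of $r$. So $\kappa$ is $C^1$ close to $z$ on these pieces, and $\abs\kappa$ increases strictly towards the endpoints. The endpoints are real directions, where $\abs\kappa=1$. Hence $\abs\kappa<1$ on the open chord. Moreover $\Lambda_0$ is the qP eigenvalue at one endpoint and the qS eigenvalue at the other.

Deform the chord slightly, away from its endpoints, so that it avoids the finitely many zeros of $l$. Set $\xi_+=l^{-1/2}$ and $\xi_-=z\xi_+$, with a continuous choice of the root. This is a path in $\cS$ with $J_0\neq0$ at its interior points. At either endpoint $\xi$ is a complex multiple of a real covector and $\Lambda_0(\xi)=1$. Since $\Lambda_0$ is positive on real covectors, $\xi$ is real. Thus the path joins the two ovals.
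\end{proof}

With both travel times available, the Lam\'e parameters can be separated by Mukhometov's energy identity \cite{Mu}.

\begin{proof}[Proof of Theorem \ref{thm:lame}]
By Theorem \ref{thm:main} and Lemma \ref{lem:scattering}, the two media have the same travel times and scattering maps for both waves. Let $\dot\lambda(x)$ and $\dot\mu(x)$ be the Lam\'e parameters of $c_2-c_1$, and put $f_P=\dot\lambda+2\dot\mu$ and $f_S=\dot\mu$.

Consider the qP wave, and let $\xi(\vartheta)$ be the point of $\cS_P$ with polar angle $\vartheta$. For small $\eps$, the $c_j$-rays with incoming covector $\xi(\vartheta)$ foliate a neighbourhood of $\overline B$. They define a smooth solution $b_j(x,\vartheta)$ of
\[
\Lambda_P(c_j(x),\nabla b_j)=1
\]
which equals $x\cdot\xi(\vartheta)$ before the rays reach $M$. Since the data agree, $u=b_1-b_2$ vanishes for $x\notin M$.

Subtracting the two eikonal equations gives
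\[
V\cdot\nabla u=\Lambda_P(c_2,\nabla b_2)-\Lambda_P(c_1,\nabla b_2),\qquad V=\int_0^1\nabla_\xi\Lambda_P(c_1,\nabla b_2+s\nabla u)\,ds .
\]
Write $V/\abs V=\mathsf e=(\cos\phi,\sin\phi)$, and integrate the derivative of $\Lambda_P$ along the segment from $c_1$ to $c_2$. We obtain
\[
\mathsf e\cdot\nabla u=f_P(x)\,k_1(x,\vartheta)+f_S(x)\,k_2(x,\vartheta).
\]
As $c_0\to c_*$ and $\eps\to0$, the functions $\phi$, $k_1$ and $k_2$ tend to $\vartheta$, to a positive constant and to $0$, respectively. The convergence is uniform, together with one derivative in $\vartheta$.

Let $A_1=\mathsf e\cdot\nabla u$ and $A_2=\mathsf e^\perp\cdot\nabla u$. Then
\[
A_2\,\partial_\vartheta A_1-A_1\,\partial_\vartheta A_2=(\partial_\vartheta\phi)\abs{\nabla u}^2-(\nabla u)^\perp\cdot\nabla\partial_\vartheta u ,
\]
and the last term is a divergence in $x$. Integrating in $x$ and $\vartheta$ yields
\[
\int(\partial_\vartheta\phi)\abs{\nabla u}^2=2\int A_2\,\partial_\vartheta A_1 .
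\]
As $\partial_\vartheta\phi\ge1/2$, we get $\norm{A_1}\le4\norm{\partial_\vartheta A_1}$, that is,
\[
\norm{f_Pk_1+f_Sk_2}\le4\,\norm{f_P\,\partial_\vartheta k_1+f_S\,\partial_\vartheta k_2}.
\]
If $\mathcal N$ and $\eps$ are small enough, this implies $\norm{f_P}_{L^2}\le\frac12\norm{f_S}_{L^2}$. The same argument for the qS wave gives $\norm{f_S}_{L^2}\le\frac12\norm{f_P}_{L^2}$. Hence $f_P=f_S=0$ and $c_1=c_2$.
\end{proof}

\end{document}
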